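\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,url}

\title{Forks in the Wonderland}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rA}{\mathbb A}
\newcommand{\rB}{\mathbb B}
\newcommand{\rF}{\mathbb F}
\newcommand{\rG}{\mathbb G}
\newcommand{\rH}{\mathbb H}
\newcommand{\rI}{\mathbb I}
\newcommand{\rJ}{\mathbb J}
\newcommand{\rK}{\mathbb K}
\newcommand{\rP}{\mathbb P}
\newcommand{\rS}{\mathbb S}
\newcommand{\rT}{\mathbb T}
\newcommand{\rX}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gate}{\mathrm{And}}
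\newcommand{\True}{\mathrm{True}}
\newcommand{\False}{\mathrm{False}}
\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CSP}{CSP}

\begin{document}

\begin{abstract}
The identities of height $1$ in the polymorphism clone of a finite structure determine its constraint satisfaction problem (CSP) up to log-space reductions. For $\omega$-categorical structures the corresponding reductions also require uniform continuity. We show that this requirement is essential even for reducts of finitely bounded homogeneous structures, unless $\mathrm P=\LOGCFL$.

We construct two such reducts whose polymorphism clones satisfy the same height~$1$ conditions as that of Horn-SAT. They pp-construct the same finite structures, all of which have their CSP in logarithmic space. Yet the CSP of one is $\LOGCFL$-complete, and that of the other is P-complete.

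Both examples are instances of a trichotomy. If Horn clauses are guarded by the relations of an $\omega$-categorical structure with a CSP in $\NL$, then the resulting problem is in $\NL$, $\LOGCFL$-complete, or P-complete. The borders are described by configurations which we call forks. When the guarding structure has a majority polymorphism, height $1$ identities detect the first border exactly. They do not detect the second.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article asks how much of the algebraic theory of constraint satisfaction survives when the template is infinite and one wants finer information than membership in P. For a relational structure $\rA$, the problem $\CSP(\rA)$ is to decide whether a given finite structure has a homomorphism to $\rA$. One would like to read its complexity off the polymorphism clone $\Pol(\rA)$.

We recall the situation for finite templates before turning to infinite ones. Standard notions are collected in Section~\ref{sec:prelim}.

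\subsection{The finite case}
Barto, Opr\v sal, and Pinsker showed that the classical reductions between CSPs are all instances of one construction, the pp-construction, and they found its algebraic counterpart.

\begin{theorem}[{\cite[Theorem 1.8]{BOP}}]\label{thm:bop}
Let $\rA$ be an at most countable $\omega$-categorical structure and let $\rB$ be finite. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\rA$ pp-constructs $\rB$.
\item[(ii)] There is a uniformly continuous h1 clone homomorphism $\Pol(\rA)\to\Pol(\rB)$.
\end{itemize}
\end{theorem}

If $\rA$ is finite, uniform continuity is automatic. The complexity of a finite template therefore depends only on its identities of height $1$. For example, let $\rH$ be the template of Horn-SAT, with domain $\{0,1\}$ and relations
\[
\True=\{1\},\qquad \False=\{0\},\qquad \Gate=\{(a,b,c): a\wedge b\leq c\}.
\]
Every finite $\rA$ with an h1 clone homomorphism $\Pol(\rA)\to\Pol(\rH)$ has a P-hard CSP. This is the source of P-hardness in the programme of Larose and Tesson~\cite{LT} for classifying CSPs inside P.

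\subsection{The infinite case}
The central problem for infinite templates is the conjecture of Bodirsky and Pinsker. We give it in the form proposed in~\cite{BOP}; see~\cite{BKOPP} for its equivalence to the original one.

\begin{conjecture}\label{conj:bp}
Let $\rA$ be a reduct of a finitely bounded homogeneous structure. Then $\rA$ pp-constructs every finite structure, or $\CSP(\rA)$ is in \textup{P}.
\end{conjecture}

For arbitrary $\omega$-categorical structures, uniform continuity cannot be dropped from Theorem~\ref{thm:bop}~\cite{BMOOPW}, and identities do not determine complexity~\cite{GJKMP}. The examples in those papers lie outside the scope of the conjecture. Inside its scope, Bodirsky and Rydval~\cite{BR} showed that no Maltsev condition characterizes solvability by Datalog. In the positive direction, Dorochko and Wrona~\cite{DW} recently carried the lowest gap of the finite classification, between first-order definability and L-hardness, over to first-order expansions of finitely bounded homogeneous model-complete cores.

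Three questions arise for templates in the scope of Conjecture~\ref{conj:bp}. Is the complexity determined by the identities of height $1$ alone? Is it determined by the finite structures that the template pp-constructs? If neither invariant suffices, do they suffice together?

We answer these questions with two variants of $\rH$, in which every bit carries a position. The structure $\rJ$ has domain $\Q\times\{0,1\}$. The structure $\rI$ has domain $\{(l,r)\in\Q^2:l<r\}\times\{0,1\}$, so its positions are intervals. In both, $\True$, $\False$, and $\Gate$ restrict the bits as they do in $\rH$. In addition, $\Gate$ requires of the three positions that
\begin{align*}
q_1<q_3\ \text{ and }\ q_2<q_3 &\qquad\text{in }\rJ,\\
l_3<l_1<r_1<l_2<r_2<r_3 &\qquad\text{in }\rI.
\end{align*}

\begin{theorem}\label{thm:main}
The structures $\rI$ and $\rJ$ are reducts of finitely bounded homogeneous structures, and the following hold.
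\begin{itemize}
\item[(i)] There are h1 clone homomorphisms in both directions between any two of the clones $\Pol(\rI)$, $\Pol(\rJ)$, and $\Pol(\rH)$.
\item[(ii)] $\rI$ and $\rJ$ pp-construct the same finite structures, and the CSP of each of these finite structures is in \textup{L}.
\item[(iii)] $\CSP(\rI)$ is $\LOGCFL$-complete, and $\CSP(\rJ)$ is \textup{P}-complete.
\item[(iv)] For every finite subset of $\rI$ there is a polymorphism of $\rI$ which is a near unanimity operation on that subset. There is no uniformly continuous h1 clone homomorphism from $\Pol(\rI)$ to $\Pol(\rJ)$, and none from either of them to $\Pol(\rH)$.
\end{itemize}
\end{theorem}

Recall that $\NL\subseteq\LOGCFL\subseteq\mathrm{NC}^2\subseteq\mathrm P$.

\begin{corollary}\label{cor:main}
Unless $\mathrm P=\LOGCFL$, the height $1$ identities of a reduct of a finitely bounded homogeneous structure, together with the finite structures it pp-constructs, do not determine its CSP up to log-space reductions.
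\end{corollary}

Item~(iv) also contrasts with the theorem of Barto, Kozik, and Willard~\cite{BKW} that a finite template with a near unanimity polymorphism has its CSP in $\NL$. We stress that we neither prove nor refute Conjecture~\ref{conj:bp}. Both of our templates are tractable, and all our results concern classes inside P.

\subsection{Clausal templates}
The examples belong to a family which we classify completely. Start with an $\omega$-categorical structure $\rG$, give each element a bit, and attach one Horn clause on the bits to each relation. We call the result a \emph{clausal template over $\rG$}. Its CSP is Horn-SAT on instances that map to $\rG$, which is close to the restricted CSPs of Guzm\'an-Pro and Martin~\cite{GM}.

Roughly, a \emph{fork} is a Horn derivation with two inputs whose output and inputs can be placed in one orbit of $\Aut(\rG)$. It is \emph{diagonal} if both inputs can be placed at the same element. The exact definitions are in Section~\ref{sec:rel}.

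\begin{theorem}\label{thm:trichotomy}
Let $\rA$ be a clausal template over $\rG$, and suppose that $\CSP(\rG)$ is in $\NL$.
\begin{itemize}
\item[(a)] If $\rA$ has no fork, then $\CSP(\rA)$ is in $\NL$.
\item[(b)] If $\rA$ has a fork but no diagonal fork, then $\CSP(\rA)$ is $\LOGCFL$-complete.
\item[(c)] If $\rA$ has a diagonal fork, then $\CSP(\rA)$ is \textup{P}-complete.
\end{itemize}
If $\rG$ has a majority polymorphism, then $\rA$ has a fork if and only if there is an h1 clone homomorphism $\Pol(\rA)\to\Pol(\rH)$.
\end{theorem}

Several ideas in the proof are borrowed. Small derivation trees lead to parallel algorithms by the work of Ruzzo~\cite{Ruzzo} and of Ullman and Van Gelder~\cite{UVG}. The disjointness condition in $\rI$ imitates the multiplicatively disjoint circuits of Malod and Portier~\cite{MP}. Bounded versus unbounded branching of derivations underlies the classification of Lutz and Sabellek~\cite{LS}, where unbounded branching always gives P-hardness.

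\subsection{Outline of the article}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:rel} introduces forks and derives the lower bounds from them, and Section~\ref{sec:upper} contains the matching algorithms. We relate forks to h1 clone homomorphisms in Section~\ref{sec:alg}. Finite goal structures and uniform continuity are treated in Section~\ref{sec:top}. Section~\ref{sec:back} assembles the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Bodirsky} for background.

\subsection{Structures and CSPs}
All structures are relational, at most countable, and of finite signature. We write $\rX\to\rA$ if there is a homomorphism from $\rX$ to $\rA$. An \emph{instance} is a finite structure, and the tuples in its relations are its \emph{constraints}. An instance is a \emph{tree} if its incidence multigraph, which has one edge for each position of each constraint, is a tree.

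\subsection{pp-constructions}
A \emph{pp-power} of $\rA$ is a structure on some $A^n$ whose relations are defined in $\rA$ by primitive positive (pp-) formulas. If $\Psi$ is the list of these formulas, we denote the pp-power by $\Psi(\rA)$. Then $\rA\to\rA'$ implies $\Psi(\rA)\to\Psi(\rA')$, and a pp-power of a pp-power is a pp-power. We say that $\rA$ \emph{pp-constructs} $\rB$ if $\rB\to\Psi(\rA)\to\rB$ for some $\Psi$. In this case $\CSP(\rB)$ reduces to $\CSP(\rA)$ in logarithmic space~\cite[Corollary 3.5]{BOP}.

\subsection{Notions from the infinite}
A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if its finite substructures are described by finitely many forbidden substructures. A \emph{reduct} of a structure has the same domain and first-order definable relations.

A structure $\rA$ is \emph{$\omega$-categorical} if $\Aut(\rA)$ has finitely many orbits on each $A^n$. Reducts of homogeneous structures are $\omega$-categorical. If $\rA$ is $\omega$-categorical and all finite substructures of $\rB$ map to $\rA$, then $\rB\to\rA$ by a standard compactness argument.

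\subsection{Clones and topology}
An \emph{h1 clone homomorphism} is an arity-preserving map $\xi$ between clones such that $\xi(f(\pi_{i_1},\dots,\pi_{i_n}))=\xi(f)(\pi_{i_1},\dots,\pi_{i_n})$, where the $\pi_i$ are projections. It is \emph{uniformly continuous} if for each finite subset $S'$ of the target domain there is a finite subset $S$ of the source domain such that operations which agree on $S$ have images which agree on $S'$.

An operation $f$ of arity at least $3$ is a \emph{near unanimity operation on $S$} if, for all $x,y\in S$, it returns $x$ whenever one argument is $y$ and all the others are $x$. A \emph{majority} operation is a ternary near unanimity operation on the whole domain. The clone $\Pol(\rH)$ consists of the conjunctions of nonempty sets of variables.

\subsection{Complexity classes}
Completeness always refers to log-space reductions. The class $\LOGCFL$ consists of the problems which reduce to a context-free language. We use the following facts.
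\begin{itemize}
\item A language is in $\LOGCFL$ if and only if it is accepted by an alternating log-space machine which has an accepting tree of polynomial size on every accepted input~\cite{Ruzzo}.
\item Every language in $\LOGCFL$ has log-space uniform circuits of polynomial size and logarithmic depth, with binary conjunctions, unbounded disjunctions, and negations only at the inputs~\cite{Ven}.
\item $\LOGCFL$ is closed under complementation~\cite{BCDRT}, as is $\NL$.
\end{itemize}

A \emph{rule system} is a finite set of \emph{facts} together with rules of the forms $a\leftarrow{}$, \ $a\leftarrow a',a''$, and $\bot\leftarrow a$. A fact has a \emph{proof of depth at most $j$} if it is given by a rule of the first form, or if $j>0$ and it follows by a rule of the second form from facts with proofs of depth at most $j-1$. The system is \emph{refutable in depth $d$} if, for some rule $\bot\leftarrow a$, the fact $a$ has a proof of depth at most $d$. Deciding whether a system is refutable in some depth is P-complete~\cite{Cook}.

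\section{Relational Constructions}\label{sec:rel}

\subsection{Clausal templates and derivations}

\begin{definition}
Let $\rG$ be an $\omega$-categorical structure. To each $k$-ary relation symbol $R$ assign a clause $\kappa_R$ in the variables $b_1,\dots,b_k$, of one of three kinds:
\begin{itemize}
\item a \emph{definite} clause $\bigwedge_{i\in P}b_i\to b_h$ with $h\notin P$;
\item a \emph{negative} clause $\bigwedge_{i\in P}b_i\to 0$ with $P\neq\emptyset$;
\item the clause that is always true.
\end{itemize}
The \emph{clausal template} $\rG[\kappa]$ has domain $G\times\{0,1\}$. A tuple belongs to $R$ if its first components belong to $R^{\rG}$ and its second components, the \emph{bits}, satisfy $\kappa_R$.
\end{definition}

In a tuple or constraint, we call the entries at the positions in $P$ the \emph{premises} and the entry at position $h$ the \emph{head}. Premises are counted by position.

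Throughout Sections~\ref{sec:rel}--\ref{sec:alg} we fix $\rA=\rG[\kappa]$. An \emph{orbit} is an orbit of $\Aut(\rG)$ on $G$, and $N$ is the number of orbits. The constraints of an instance $\rX$ give a Horn formula $\kappa(\rX)$, and
\[
\rX\to\rA\quad\text{if and only if}\quad \rX\to\rG\ \text{ and }\ \kappa(\rX)\text{ is satisfiable}.
\]
An element of $\rX$ is \emph{forced} if it has value $1$ in the least model of the definite clauses of $\kappa(\rX)$.

\begin{definition}
\emph{Derivations} are instances defined recursively as follows.
\begin{itemize}
\item A single element without constraints is a derivation. This element is its \emph{root} and is an \emph{open leaf}.
\item Take a definite constraint on distinct elements, and attach to each premise a derivation rooted there, using new elements otherwise. The result is a derivation. Its root is the head, and the \emph{children} of the root are the premises. Its open leaves are those of the attached derivations.
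\end{itemize}
A \emph{refutation} is obtained by the second step applied to a negative constraint. The \emph{nodes} of a derivation or refutation are the roots of all derivations used in building it. It is \emph{closed} if it has no open leaves.
\end{definition}

The nodes form a forest, so we may speak of descendants, branches, and incomparable nodes. Each node which is not an open leaf is the head of exactly one constraint. The following properties are immediate by induction, the last one being the completeness of unit propagation.
\begin{itemize}
\item[(D1)] If a satisfying assignment of a derivation is $1$ on all open leaves, then it is $1$ on the root. A refutation has no satisfying assignment that is $1$ on all open leaves.
\item[(D2)] Assign bits to the open leaves, give every other node the conjunction of the open leaves below it, and give the remaining elements $0$. This satisfies all definite clauses, and it still does if a root which is not an open leaf is raised to $1$. It satisfies the negative clause of a refutation if some open leaf is $0$.
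\item[(D3)] $\kappa(\rX)$ is unsatisfiable if and only if a closed refutation maps to $\rX$.
\end{itemize}

\subsection{Forks}

\begin{definition}
An orbit $O$ is \emph{active} if some closed refutation has a homomorphism to $\rG$ which sends a node into $O$.

A \emph{fork} is a derivation $\rK$ with root $z$ and exactly two open leaves $x,y$, together with a homomorphism $\gamma\colon\rK\to\rG$ such that $\gamma(x)$, $\gamma(y)$, and $\gamma(z)$ lie in one active orbit. It is \emph{diagonal} if $\gamma(x)=\gamma(y)$.
\end{definition}

\begin{lemma}\label{lem:find}
Let $\gamma$ be a homomorphism from a closed refutation to $\rG$. Suppose that a node $u$ has incomparable descendants $v,v'$ such that $\gamma(u),\gamma(v),\gamma(v')$ lie in one orbit. Then $\rA$ has a fork, which is diagonal if $\gamma(v)=\gamma(v')$.
\end{lemma}

\begin{proof}
The orbit is active. Take the derivation rooted at $u$, and replace the derivations rooted at $v$ and $v'$ by open leaves.
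\end{proof}

Suppose that $(\rK,\gamma)$ is a fork with orbit $O$. Take a closed refutation witnessing that $O$ is active, and cut it at a node sent into $O$. This gives a closed derivation $\rT$ and a refutation $\rF$ with exactly one open leaf. Composing with automorphisms, we obtain for every $g\in O$:
\begin{itemize}
\item a homomorphism $\rT\to\rG$ sending the root to $g$;
\item a homomorphism $\rF\to\rG$ sending the open leaf to $g$;
\item a homomorphism $\gamma_g\colon\rK\to\rG$ with $\gamma_g(z)=g$ and $\gamma_g(x),\gamma_g(y)\in O$.
\end{itemize}
If the fork is diagonal, then $\gamma_g(x)=\gamma_g(y)$. We keep this notation whenever a fork is given.

\subsection{Simulating rule systems}
Fix a fork, a rule system $\Phi$, and $d\geq0$. The instance $\rX(\Phi,d)$ has a \emph{named} element $(a,w)$ for each fact $a$ and each word $w\in\{0,1\}^{\leq d}$. To these we attach the following copies, whose other elements are new:
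\begin{itemize}
\item for each rule $a\leftarrow{}$ and each $w$, a copy of $\rT$ with root $(a,w)$;
\item for each rule $a\leftarrow a',a''$ and each $w$ with $|w|<d$, a copy of $\rK$ with $z=(a,w)$, $x=(a',w0)$, and $y=(a'',w1)$;
\item for each rule $\bot\leftarrow a$, a copy of $\rF$ with open leaf $(a,\varepsilon)$, where $\varepsilon$ is the empty word.
\end{itemize}
The instance $\rX'(\Phi,d)$ is defined in the same way, with every word replaced by its length.

\begin{lemma}\label{lem:sim}
$\rX(\Phi,d)\to\rA$ if and only if $\Phi$ is not refutable in depth $d$. If the fork is diagonal, the same holds for $\rX'(\Phi,d)$.
\end{lemma}

\begin{proof}
Choose $g_\varepsilon\in O$, and set $g_{w0}=\gamma_{g_w}(x)$ and $g_{w1}=\gamma_{g_w}(y)$. The map $(a,w)\mapsto g_w$ extends over every copy, so $\rX(\Phi,d)\to\rG$. If the fork is diagonal, then $g_w$ depends only on $|w|$, so $\rX'(\Phi,d)\to\rG$ as well.

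A named element is the head of a constraint only as the root of a copy of $\rT$ or $\rK$. By (D1) and (D2), a copy of $\rT$ forces its root, and a copy of $\rK$ forces its root exactly when both its open leaves are forced. Induction on $d-|w|$ shows that $(a,w)$ is forced if and only if $a$ has a proof of depth at most $d-|w|$. The only negative clauses are those in the copies of $\rF$. Such a clause fails in the least model exactly when the open leaf of its copy is forced. This proves the claim, and the same argument applies to $\rX'(\Phi,d)$.
\end{proof}

\begin{proposition}\label{prop:hard}
If $\rA$ has a fork, then $\CSP(\rA)$ is $\LOGCFL$-hard. If it has a diagonal fork, then $\CSP(\rA)$ is \textup{P}-hard.
\end{proposition}

\begin{proof}
Take a language in $\LOGCFL$, an input of length $n$, and the corresponding circuit, of depth at most $d=O(\log n)$. Let the gates be the facts of $\Phi$, with the following rules:
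\begin{itemize}
\item $a\leftarrow{}$ for each true input literal $a$;
\item $a\leftarrow a',a''$ for each conjunction $a$ of $a'$ and $a''$;
\item $a\leftarrow a',a'$ for each input $a'$ of a disjunction $a$;
\item $\bot\leftarrow a$ for the output gate $a$.
\end{itemize}
The input is accepted if and only if $\Phi$ is refutable in depth $d$. Since $2^d$ is polynomial in $n$, the instance $\rX(\Phi,d)$ can be computed in logarithmic space. The first claim follows from Lemma~\ref{lem:sim} and closure under complementation.

For the second claim, let $\Phi$ be any rule system and let $d$ be its number of facts. If $\Phi$ is refutable, then it is refutable in depth $d$. The instance $\rX'(\Phi,d)$ can be computed in logarithmic space, so Lemma~\ref{lem:sim} applies again.
\end{proof}

\section{Small Refutations}\label{sec:upper}

In this section we assume that $\CSP(\rG)$ is in $\NL$. The algorithms never use a homomorphism to $\rG$. Its existence serves only to bound the shape of a refutation.

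\begin{proposition}\label{prop:nl}
If $\rA$ has no fork, then $\CSP(\rA)$ is in $\NL$.
\end{proposition}

\begin{proof}
For an instance $\rX$, define sets of elements $D_j$ as follows. Let $D_0=\emptyset$. Let $D_{j+1}$ be the least set which contains the head of a definite constraint whenever all its premises lie in $D_j$, except for at most one, which lies in $D_{j+1}$. The sets $D_j$ increase with $j$, and all their elements are forced. For fixed $j$, membership in $D_j$ is in $\NL$: guess the chain of exceptional premises one step at a time, and verify the other premises by the procedure for $D_{j-1}$.

Suppose that $\rX\to\rG$, and that $\pi$ is a homomorphism from a closed refutation to $\rX$. Colour every node by the orbit of its image in $\rG$. We claim that $\pi(u)\in D_j$ whenever $u$ and its descendants use at most $j$ colours.

We argue by induction on $j$; the case $j=0$ is vacuous. By Lemma~\ref{lem:find}, the descendants of $u$ which have the colour of $u$ are pairwise comparable. They therefore lie on one branch $u=u_0,\dots,u_l$, where $u_l$ has no children. Any child of a node $u_i$ other than $u_{i+1}$ uses, together with its descendants, at most $j-1$ colours. Its image thus lies in $D_{j-1}$. It follows that $\pi(u_l),\dots,\pi(u_0)$ belong to $D_j$, as claimed.

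By (D3), we conclude that $\rX\not\to\rA$ if and only if $\rX\not\to\rG$ or some negative constraint has all its premises in $D_N$. This condition is in $\NL$.
\end{proof}

\begin{proposition}\label{prop:logcfl}
If $\rA$ has no diagonal fork, then $\CSP(\rA)$ is in $\LOGCFL$.
\end{proposition}

\begin{proof}
Let $\rX$ have $n$ elements, and let $r$ be the maximal arity in the signature. Suppose that $\gamma\colon\rX\to\rG$ is a homomorphism and that $\kappa(\rX)$ is unsatisfiable. We show that a closed refutation with at most $rN(rn)^N$ nodes maps to $\rX$.

Run unit propagation. For each forced element $v$, record a constraint $c_v$ with head $v$ whose premises were forced earlier. Let $c$ be a negative constraint whose premises are all forced. Let $\Delta$ be the directed multigraph on the forced elements which has an edge from $v$ to each premise of $c_v$. It is acyclic and has at most $rn$ edges. Unfolding $\Delta$ gives a closed refutation which maps to $\rX$. Its nodes correspond to the choices of a premise of $c$ and of a path in $\Delta$ starting there.

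Call a path \emph{unique} if no other path has the same two ends. Paths of length $0$ are unique. We claim that a path starting at a premise of $c$ cannot contain $N$ consecutive segments none of which is unique. Otherwise two of the $N+1$ ends of these segments, say $v$ and later $v'$, have their $\gamma$-images in the same orbit. There are two different paths from $v$ to $v'$. Hence some node over $v$ has two different descendants over $v'$, and these are incomparable since $\Delta$ is acyclic. Lemma~\ref{lem:find} now gives a diagonal fork, a contradiction.

Given a path from a premise of $c$, repeatedly remove its shortest initial segment which is not unique. After at most $N-1$ removals the remaining path is unique. Each removed segment is a unique path followed by one edge, so it is determined by its start and that edge. The remaining path is determined by its ends. Hence at most $\sum_{j<N}(rn)^jn\leq N(rn)^N$ paths start at each premise of $c$, which gives the bound.

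Consider the alternating log-space machine which first chooses between two procedures. One is an $\NL$ procedure verifying $\rX\not\to\rG$. The other guesses a negative constraint and verifies universally that its premises are forced; an element is verified by guessing a definite constraint with that head and verifying its premises. This machine accepts exactly the instances with $\rX\not\to\rA$. If $\rX\not\to\rG$, the first procedure has an accepting tree of polynomial size. Otherwise the second has one, by the bound above. So the complement of $\CSP(\rA)$ is in $\LOGCFL$, and hence so is $\CSP(\rA)$.
\end{proof}

\section{Algebraic Constructions}\label{sec:alg}

For an $n$-ary $f\in\Pol(\rA)$, an element $g\in G$, and $u\in\{0,1\}^n$, let $f_g(u)$ be the bit of $f((g,u_1),\dots,(g,u_n))$.

\begin{proposition}\label{prop:h1}
If $\rA$ has a fork with orbit $O$, then
\[
\xi(f)(u)=\min_{g\in O}f_g(u)
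\]
defines an h1 clone homomorphism $\xi\colon\Pol(\rA)\to\Pol(\rH)$.
\end{proposition}

\begin{proof}
The map $\xi$ commutes with permuting, identifying, and adding variables, because each map $f\mapsto f_g$ does. It remains to check that $\xi(f)$ is a polymorphism of $\rH$.

Let $u,v,w\in\{0,1\}^n$ satisfy $u\wedge v\leq w$ and $\xi(f)(u)=\xi(f)(v)=1$, and let $g\in O$. By (D2), for each $i$ there is a homomorphism $\rK\to\rA$ with first component $\gamma_g$ which gives $x,y,z$ the bits $u_i,v_i,w_i$. Applying $f$ to these $n$ homomorphisms yields another one. It gives $x$ and $y$ the bits $f_{\gamma_g(x)}(u)=1$ and $f_{\gamma_g(y)}(v)=1$. By (D1), the bit of $z$, which is $f_g(w)$, equals $1$. As $g$ was arbitrary, $\xi(f)(w)=1$.

The same argument with $\rT$ shows that $f_g(1,\dots,1)=1$ for all $g\in O$, and with $\rF$ it shows that $f_g(0,\dots,0)=0$.
\end{proof}

\begin{proposition}\label{prop:noh1}
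If $\rG$ has a majority polymorphism and $\rA$ has no fork, then there is no h1 clone homomorphism $\Pol(\rA)\to\Pol(\rH)$.
\end{proposition}

\begin{proof}
Call $g\in G$ \emph{derivable} if it is the image of the root of a closed derivation under a homomorphism to $\rG$, and \emph{active} if its orbit is. Derivability depends only on the orbit, and active elements are derivable. Consider a tuple in a relation of $\rG$ whose premises are all derivable. By attaching closed derivations to the premises we see the following. If the clause is negative, then all premises are active. If it is definite, then the head is derivable, and if the head is active then so are all premises.

Given an $n$-ary Boolean function $\varphi_O$ for each active orbit $O$, define an operation on $\rA$ by sending $((g_1,b_1),\dots,(g_n,b_n))$ to $(g_1,b)$, where
\[
b=\begin{cases}
\varphi_O(b_1,\dots,b_n)&\text{if $g_1$ lies in the active orbit $O$,}\\
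0&\text{if $g_1$ is not derivable,}\\
1&\text{otherwise.}
\end{cases}
\]
By the first paragraph, to prove that this is a polymorphism it suffices to check the clauses on those tuples of $\rG$ whose premises and head (if any) are all active. We call these tuples \emph{active}. In particular, taking every $\varphi_O$ to be the identity gives an endomorphism $e$ of $\rA$.

Draw an edge from $O$ to $O'$ if some active tuple has a premise in $O$ and its head in $O'$. Number the strongly connected components of this digraph on the active orbits by $1,\dots,m$, so that no edge decreases the number. Call this number the \emph{level}.

In an active definite tuple, at most one premise has the level of the head. Indeed, suppose that two do, and let the head lie in $O'$. For each of the two, a path from $O'$ to its orbit gives a derivation rooted at that premise with one open leaf in $O'$; all other premises are closed off by closed derivations. Together these form a fork.

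For $1\leq s\leq m$ let $d_s$ be the ternary operation given by
\[
\varphi_O(a,b,c)=\begin{cases}
a\wedge b\wedge c&\text{if $O$ has level below $s$,}\\
a\wedge(b\vee c)&\text{if $O$ has level $s$,}\\
a&\text{if $O$ has level above $s$.}
\end{cases}
\]
We check that $d_s$ is a polymorphism. Suppose that all premises of an active tuple receive the output $1$. Then all of them have $a=1$. This rules out a negative clause, and it settles the case of a head of level above $s$. If the head has level below $s$, then all premises have $a=b=c=1$, and so does the head. If the head has level $s$, then all premises but at most one have $a=b=c=1$. The bits of the head dominate those of the exceptional premise, if there is one, and the output is $1$ by monotonicity.

For $0\leq s\leq m$ let $f_s$ be the binary operation given by $a\wedge b$ on levels up to $s$ and by $a$ on higher levels. Then $f_0(x,y)=e(x)$, and for $s\geq1$
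\[
d_s(x,y,x)=d_s(x,x,y)=f_{s-1}(x,y),\qquad d_s(x,y,y)=f_s(x,y).
\]
Finally, let $d$ be the polymorphism which applies the majority operation to the first components and conjunction to the bits, and then applies $e$. It satisfies
\[
d(x,y,x)=d(x,x,y)=f_m(x,y),\qquad d(x,y,y)=f_m(y,x).
\]

Suppose that $\xi\colon\Pol(\rA)\to\Pol(\rH)$ is an h1 clone homomorphism. A conjunction $t$ with $t(x,y,x)=t(x,x,y)=x$ is the first projection. Since $\xi(e)$ is the identity, $\xi(f_0)$ is the first projection. By induction, so is every $\xi(d_s)$ and every $\xi(f_s)$, and therefore so is $\xi(d)$. The last identity above now gives $x=y$ on $\{0,1\}$, a contradiction.
\end{proof}

\section{Finite Goal Structures and Topology}\label{sec:top}

The structures $\rI$ and $\rJ$ are clausal templates. We write $\rG_{\rI}$ and $\rG_{\rJ}$ for their structures of positions, in which $\True$ and $\False$ are the full unary relation.

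For an instance $\rX$ define a digraph $\Gamma(\rX)$ as follows. In the case of $\rJ$, its vertices are the elements of $\rX$, and each constraint $\Gate(x,y,z)$ gives the edges $x\to z$ and $y\to z$. In the case of $\rI$, each element $v$ gives vertices $l_v,r_v$ and an edge $l_v\to r_v$, and each constraint $\Gate(x,y,z)$ gives the edges $l_z\to l_x$, $r_x\to l_y$, and $r_y\to r_z$. In both cases, $\rX$ maps to the structure of positions if and only if $\Gamma(\rX)$ is acyclic.

\begin{lemma}\label{lem:examples}
The structures $\rG_{\rI}$ and $\rG_{\rJ}$ are $\omega$-categorical and have CSPs in $\NL$. The template $\rJ$ has a diagonal fork. The template $\rI$ has a fork but no diagonal fork.
\end{lemma}

\begin{proof}
The group $\Aut(\Q;<)$ acts on both structures by automorphisms, with finitely many orbits of $n$-tuples for each $n$, and transitively on elements. Acyclicity is in $\NL$. The closed refutation consisting of $\False(v)$ and $\True(v)$ shows that the only orbit is active. Hence a single constraint $\Gate(x,y,z)$ is a fork, and in $\rJ$ it can be made diagonal.

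Under a homomorphism from a derivation to $\rG_{\rI}$, the interval of a child lies inside that of its parent, and siblings have disjoint intervals. So incomparable nodes have disjoint intervals, and no fork is diagonal.
\end{proof}

\subsection{Finite goal structures}
We show that on any finite part of either template, only finitely many trees matter, and that a fork can recognize any finite set of trees.

\begin{lemma}\label{lem:trees}
Let $\rA$ be a clausal template with a fork. Let $\mathcal T$ be a finite set of trees in some signature, each with at least one constraint. Then $\rA$ has a pp-power $\rP$ such that an instance $\rX$ maps to $\rP$ if and only if no member of $\mathcal T$ maps to $\rX$.
\end{lemma}

\begin{proof}
Let $m$ bound the number of constraints of the members of $\mathcal T$. Let $\mathcal U$ be the finite set of rooted trees with at most $m$ constraints, up to isomorphism. Given $\rX$, introduce a fact $[U,v]$ for each $U\in\mathcal U$ and each element $v$ occurring in a constraint of $\rX$. Use the following rules.
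\begin{itemize}
\item $[U,v]\leftarrow{}$ if $U$ has no constraints.
\item $[U,v]\leftarrow[U',v],[U'',v]$ if $U$ arises by identifying the roots of $U'$ and $U''$.
\item $[U,v_i]\leftarrow([U_j,v_j])_{j\neq i}$ if $R(v_1,\dots,v_k)$ is a constraint of $\rX$, and $U$ consists of a constraint $R(x_1,\dots,x_k)$, with root $x_i$, and of the trees $U_j$ attached at the $x_j$ for $j\neq i$.
\item $\bot\leftarrow[U,v]$ if $U$ is a member of $\mathcal T$ with some choice of root.
\end{itemize}
By induction on the number of constraints of $U$, the fact $[U,v]$ is provable if and only if $U$ maps to $\rX$ with its root sent to $v$. In that case it has a proof with at most $m+1$ rules on each branch.

In rules of the third kind, repeat a single premise, and replace more than two premises by a chain of binary rules with auxiliary facts private to the rule. This gives a rule system $\Phi_{\rX}$, and there is a number $d$, independent of $\rX$, such that $\Phi_{\rX}$ is refutable in depth $d$ exactly when a member of $\mathcal T$ maps to $\rX$.

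The coordinates of $\rP$ are indexed by $\mathcal U\times\{0,1\}^{\leq d}$. To define a relation $R$ of $\rP$, let $\rX_R$ consist of one constraint $R(v_1,\dots,v_k)$ on distinct elements. Take the conjunction of the constraints of $\rX(\Phi_{\rX_R},d)$, and quantify existentially all elements other than the $([U,v_i],w)$. Substituting these formulas for the constraints of an instance $\rX$ produces $\rX(\Phi_{\rX},d)$, except that some rules are repeated. The claim follows from Lemma~\ref{lem:sim}.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\rA\in\{\rI,\rJ\}$, and let $\rS$ be a finite substructure of $\rA$. There is a finite set $\mathcal T$ of trees, each with at least one constraint, such that no member of $\mathcal T$ maps to $\rS$, and every instance to which no member of $\mathcal T$ maps has a homomorphism to $\rA$.
\end{lemma}

\begin{proof}
Let $m\geq2$ be at least the number of rationals occurring in the positions of $\rS$. Let $\mathcal T$ consist of
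\begin{itemize}
\item the trees with at most $m$ constraints whose digraph $\Gamma$ has a walk of length $m$, and
\item the closed refutations with fewer than $m$ constraints $\Gate$ on each branch.
\end{itemize}
A tree of the first kind needs $m+1$ different rationals, so it does not map to $\rS$. A tree of the second kind does not even map to $\rA$.

Suppose that no member of $\mathcal T$ maps to $\rX$. If $\Gamma(\rX)$ had a walk of length $m$, we could take a new copy of the responsible constraint for each edge of the walk that comes from a constraint, and glue consecutive copies at the element through which the walk passes. This would be a tree of the first kind mapping to $\rX$. So there is no such walk, and $\Gamma(\rX)$ is acyclic.

A branch with $m$ constraints $\Gate$ in a refutation gives a walk of length at least $m$; in the case of $\rI$ it runs through the left endpoints of the nodes on the branch. Hence any closed refutation mapping to $\rX$ would be of the second kind. By (D3), $\kappa(\rX)$ is satisfiable, and so $\rX\to\rA$.
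\end{proof}

\begin{proposition}\label{prop:finite}
Let $\rA,\rA'\in\{\rI,\rJ\}$. If $\rA$ pp-constructs a finite structure $\rB$, then $\rA'$ pp-constructs $\rB$, and $\CSP(\rB)$ is in \textup{L}.
\end{proposition}

\begin{proof}
Let $\rB\to\Psi(\rA)\to\rB$. The first homomorphism, together with witnesses for the quantifiers in $\Psi$, uses only finitely many elements. So $\rB\to\Psi(\rS)$ for some finite substructure $\rS$ of $\rA$. Take $\mathcal T$ from Lemma~\ref{lem:sample}, and let $\rP$ be the pp-power of $\rA'$ provided by Lemma~\ref{lem:trees}.

Then $\rS\to\rP$. No member of $\mathcal T$ maps to a finite substructure of $\rP$, so all these substructures map to $\rA$, and $\rP\to\rA$ by compactness. Therefore
\[
\rB\to\Psi(\rS)\to\Psi(\rP)\to\Psi(\rA)\to\rB.
\]
Thus $\rP$, and hence $\rA'$, pp-constructs $\rB$. Testing for finitely many trees puts $\CSP(\rP)$ in L, and so $\CSP(\rB)$ is in L as well.
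\end{proof}

\subsection{Uniform continuity}
The uniformity on the polymorphism clones does distinguish the two templates.

\begin{proposition}\label{prop:nu}
For every finite $S\subseteq I$, some polymorphism of $\rI$ is a near unanimity operation on $S$.
\end{proposition}

\begin{proof}
Choose a nonempty finite set $M\subseteq\Q$ which meets every open interval occurring as a position in $S$, and let $n=|M|+2$. Let $\mu$ return the second smallest of $n$ rationals, counted with multiplicity. It preserves $<$ and is a near unanimity operation.

Define $f$ on arguments $((l_i,r_i),b_i)$, $1\leq i\leq n$, as follows. The output position is $(l,r)$, where $l=\mu(l_1,\dots,l_n)$ and $r=\mu(r_1,\dots,r_n)$. The output bit is $1$ if and only if
\[
|\{i:b_i=0\}|\leq|M\cap(l,r)|.
\]

Clearly $f$ preserves $\True$, and it preserves $\False$ because $n>|M|$. Apply $f$ to $n$ triples from $\Gate$. The output positions satisfy the required inequalities, so the third contains at least as many points of $M$ as the first two together. The number of zero bits in the third place is at most the sum of their numbers in the first two places. Hence $f$ preserves $\Gate$.

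Suppose that at least $n-1$ arguments equal $((l,r),b)\in S$. The output position is then $(l,r)$. If $b=1$, there is at most one zero bit, and $|M\cap(l,r)|\geq1$. If $b=0$, there are at least $|M|+1$ zero bits. In both cases the output bit is $b$.
\end{proof}

\begin{proposition}\label{prop:nouc}
There is no uniformly continuous h1 clone homomorphism $\Pol(\rI)\to\Pol(\rJ)$.
\end{proposition}

\begin{proof}
Suppose that $\xi$ is one. Let $S\subseteq I$ witness uniform continuity for $S'=\{(0,0),(0,1)\}$, and let $f$ be an $n$-ary polymorphism of $\rI$ which is a near unanimity operation on $S$. Put $h=\xi(f)$, and let $e$ be the image of the identity map under $\xi$.

Each binary operation $f(x,\dots,x,y,x,\dots,x)$ agrees with the first projection on $S$. Hence $h(x,\dots,x,y,x,\dots,x)=e(x)$ for $x,y\in S'$. Since $e$ preserves $\True$, we get $h_0(u)=1$ for every $u\in\{0,1\}^n$ with exactly one zero, in the notation of Section~\ref{sec:alg}.

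As $h$ preserves $\Gate$, the equalities $h_j(u)=h_0(v)=1$ with $j\geq0$ imply $h_{j+1}(u\wedge v)=1$. By induction, $h_j(u)=1$ when the zeros of $u$ are its first $j+1$ entries. So $h_{n-1}(0,\dots,0)=1$, contradicting the preservation of $\False$.
\end{proof}

\section{Back to the Introduction}\label{sec:back}

Theorem~\ref{thm:trichotomy} follows from Propositions~\ref{prop:hard}, \ref{prop:nl}, and~\ref{prop:logcfl}, together with the observation that $\CSP(\rA)$ is in P because $\CSP(\rG)$ and Horn-SAT are. Its last statement is the combination of Propositions~\ref{prop:h1} and~\ref{prop:noh1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\in\{1,2\}$, let $\rB_k$ be the structure whose elements are the increasing $k$-tuples of rationals, each together with a bit. It has a unary relation for the bit, and a binary relation $x_i<y_j$ for all $i,j\leq k$. Then $\rJ$ is a reduct of $\rB_1$ and $\rI$ is a reduct of $\rB_2$.

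An isomorphism between finite substructures of $\rB_k$ induces an order isomorphism between the sets of rationals involved, and this extends to an automorphism of $(\Q;<)$. So $\rB_k$ is homogeneous. A finite structure embeds into $\rB_k$ if and only if its binary relations define a strict weak order on the coordinates of its elements, the coordinates of each element increase, and elements with equivalent coordinates and the same bit coincide. These conditions involve at most three elements at a time. So $\rB_k$ is finitely bounded.

(i) By Lemma~\ref{lem:examples} and Proposition~\ref{prop:h1}, both $\Pol(\rI)$ and $\Pol(\rJ)$ have h1 clone homomorphisms to $\Pol(\rH)$. Conversely, taking the minimum in every coordinate, including the bit, is a semilattice polymorphism of $\rI$ and of $\rJ$. Sending the conjunction of a set of variables to their minimum therefore defines homomorphisms from $\Pol(\rH)$ to both clones. The remaining two homomorphisms are compositions.

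(ii) This is Proposition~\ref{prop:finite}.

(iii) Combine Lemma~\ref{lem:examples} with Theorem~\ref{thm:trichotomy}.

(iv) The first two claims are Propositions~\ref{prop:nu} and~\ref{prop:nouc}. The homomorphism $\Pol(\rH)\to\Pol(\rJ)$ from~(i) is uniformly continuous, since $\rH$ is finite. By Proposition~\ref{prop:nouc}, there is thus no uniformly continuous h1 clone homomorphism $\Pol(\rI)\to\Pol(\rH)$. By Theorem~\ref{thm:bop} and~(ii), there is none from $\Pol(\rJ)$ either.
\end{proof}

Corollary~\ref{cor:main} follows, because a log-space reduction from $\CSP(\rJ)$ to $\CSP(\rI)$ would give $\mathrm P=\LOGCFL$.

The examples also bear on a detail of~\cite{BOP}. In its preprint version, item~(ii) of Theorem~1.8 allows finite powers to be replaced by arbitrary powers. By Proposition~5.3 of that paper, arbitrary powers correspond to h1 clone homomorphisms with no continuity requirement. Items~(i) and~(iv) of Theorem~\ref{thm:main} show that this replacement is not valid, even for reducts of finitely bounded homogeneous structures. The equivalence quoted in Theorem~\ref{thm:bop} is unaffected.

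For clausal templates as in Theorem~\ref{thm:trichotomy} over a structure with a majority polymorphism, an h1 clone homomorphism to $\Pol(\rH)$ implies $\LOGCFL$-hardness, and $\rI$ shows that it implies no more. We have not been able to extend the lower bound, or the trichotomy, to the whole scope of Conjecture~\ref{conj:bp}.

\begin{problem}
Let $\rA$ be a reduct of a finitely bounded homogeneous structure. Does an h1 clone homomorphism $\Pol(\rA)\to\Pol(\rH)$ imply that $\CSP(\rA)$ is $\LOGCFL$-hard? If $\CSP(\rA)$ is solvable by Datalog, must it be in $\LOGCFL$ or \textup{P}-complete?
\end{problem}

\end{document}
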